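\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Right-angled Artin groups of curve graphs]
{Right-angled Artin groups of curve graphs are linear over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the right-angled Artin group on the curve graph of a surface $S$ of finite type embeds in $\SL_N(\ZZ)$ for some $N$. We also show that the finitely generated right-angled Artin subgroups of the mapping class group of $S$ all embed in a single group $\SL_{N'}(\ZZ)$. Over $\RR$, these statements are due to Koberda, who uses representations by transvections; we show that such representations cannot be both faithful and rational. The proof uses second order twist deformations of a rational Fuchsian flat bundle. They yield a nonnegative rational pairing of finite rank on simple closed curves, which vanishes exactly on disjoint pairs.
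\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The braid groups were proved to be linear by Bigelow and Krammer (\cite{Bi,Kr}). This result was then extended to the mapping class groups of punctured spheres and of the closed surface of genus $2$ (\cite{BB,Kor}), and linearity is known for a few surfaces of genus $1$ (\cite{So}). The linearity of the mapping class group $\Mod(S)$ of a general surface $S$ is open. The known faithful representations involve transcendental parameters, and to our knowledge linearity over $\ZZ$ is open even for braid groups with arbitrarily many strands.

One way to disprove linearity is to find an obstruction among the subgroups. This succeeds for automorphism groups of free groups (\cite{FP}), but the subgroups used there do not occur in $\Mod(S)$ (\cite{BH}). Another candidate is the family of right-angled Artin subgroups of $\Mod(S)$, which is governed by the curve graph $\cC(S)$ (\cite{Ko1,KK}). Each finitely generated right-angled Artin group is linear over $\ZZ$ (\cite{Hu,HW,DJ}), but in these constructions the dimension grows with the number of generators. This number is unbounded for a fixed $S$, whereas linearity of $\Mod(S)$ would force a uniform bound on the dimension.

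Koberda recently established such a bound over $\RR$ (\cite{Ko2}). He proved that the infinitely generated right-angled Artin group $A(\cC(S))$ has a faithful representation in $\operatorname{Sp}_{2\xi}(\RR)$, where $\xi$ is the complexity of $S$, and that the same holds for the graph $\cK(S)$ of multicurves. The generators act by transvections. The construction depends on a point of Teichm\"uller space chosen by a Baire category argument, and on infinitely many algebraically independent scalars.

This leaves open whether right-angled Artin subgroups can obstruct the linearity of $\Mod(S)$ over $\ZZ$ or over a number field. One cannot decide this by making Koberda's parameters rational: if $\xi\geq2$, no representation of $A(\cC(S))$ by rational transvections is faithful (Proposition \ref{prop:transv}). In this paper we show that there is no such obstruction. Namely:

\smallskip
{\em The groups $A(\cC(S))$ and $A(\cK(S))$ are linear over $\ZZ$, and there is an integer $N'$, depending only on $S$, such that every finitely generated right-angled Artin subgroup of $\Mod(S)$ embeds in $\SL_{N'}(\ZZ)$}
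(Theorem \ref{thm:main} and Corollary \ref{cor:sub}).
\smallskip

Our dimensions are larger than Koberda's. We do not settle the linearity of $\Mod(S)$ itself, nor that of the braid groups over $\ZZ$.

In Section \ref{sect:twist}, we attach to each curve $a$ a formal deformation of a fixed Fuchsian flat bundle with rational monodromy. The second order term of the trace of its monodromy along a curve $b$ defines a rational number $G(a,b)$. We prove that $G$ has finite rank, that it vanishes on disjoint pairs, and that it is positive on all other pairs. The first order term is essentially the pairing of Wolpert and Goldman (\cite{Wo,Go}) used in \cite{Ko2}. It has no definite sign, which is why a generic point is taken there. The positivity of the second order term is a form of the convexity of length functions along twists, due to Kerckhoff and Wolpert (\cite{Ke,Wo}); we include a short direct proof.

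Section \ref{sect:refl} concerns an arbitrary graph $X$. From a pairing with the above properties and a finite coloring of $X$, we construct an embedding $A(X)\to\SL_N(\ZZ)$. As in \cite{HW,DJ}, we pass through a right-angled Coxeter group, and faithfulness comes from the argument of Tits and Vinberg (\cite{Vi}). The new point is that the pairing and the coloring together give an integral Cartan matrix of finite rank, although there are infinitely many generators.

In Section \ref{sect:main}, we apply this to curve graphs, which have finite colorings by a result of Bestvina, Bromberg and Fujiwara (\cite{BBF}). We then prove the statement about transvections.

\section{Twist deformations of a Fuchsian flat bundle}\label{sect:twist}

\subsection{The graphs $\cC(S)$ and $\cK(S)$}

Graphs have no loops or multiple edges. We write $a\in X$ if $a$ is a vertex of $X$, and $a\sim b$ if $a$ and $b$ are adjacent; in particular, $a\sim b$ implies $a\neq b$.

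Let $S$ be a connected oriented surface of genus $g$ with $n$ punctures, such that $\xi:=3g-3+n\geq1$. The group $\pi:=\pi_1(S)$ has generators $\gamma_1,\dots,\gamma_m$, where $m=2g$ if $n=0$ and $m=2g+n-1$ if $n>0$. We set
$$
r(S):=\tfrac92\,m(m+1).
$$

A {\em curve} is an isotopy class of essential, nonperipheral simple closed curves in $S$. The geometric intersection number is denoted by $i(a,b)$. The vertices of $\cC(S)$ are the curves, and $a\sim b$ iff $a\neq b$ and $i(a,b)=0$.

A {\em multicurve} is a nonempty set of pairwise adjacent curves; it has at most $\xi$ elements. The vertices of $\cK(S)$ are the multicurves, and $I\sim J$ iff $I\neq J$ and $I\cup J$ is a multicurve.

\begin{definition}\label{def:pairing}
An adjacency pairing of rank $\leq r$ on a graph $X$ is a map $G:X\times X\to\QQ_{\geq0}$ such that:

(a) $G(a,b)=0$ iff $a=b$ or $a\sim b$;

(b) there are $v_a\in\QQ^r$ and $\lambda_a\in(\QQ^r)^*$ ($a\in X$) with $G(a,b)=\lambda_a(v_b)$ for all $a,b$.
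\end{definition}

The map $G$ is not required to be symmetric. The aim of this section is to construct such pairings on $\cC(S)$ and $\cK(S)$.

\subsection{A Fuchsian representation over $\QQ$}

Let $\HH$ be the upper half-plane. We fix a complete hyperbolic metric on $S$ whose holonomy lifts to a morphism
$$
\rho:\pi\to\SL_2(\QQ).
$$
For $n=0$, such a metric exists by Takeuchi's theorem (\cite{Ta}) that rational representations are dense among the Fuchsian representations of a closed surface group in $\SL_2(\RR)$. For $n>0$, the group $\pi$ is free. The lifted holonomies of metrics on $S$ all of whose ends are funnels then form a nonempty open subset of $\SL_2(\RR)^m$, and this subset meets the dense set $\SL_2(\QQ)^m$.

We identify $S$ with $\pi\backslash\HH$ and each curve with its simple closed geodesic representative. Then $i(a,b)>0$ iff the geodesics $a$ and $b$ cross transversally (see \cite{FM}, Chapter 1).

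\subsection{The representations $\rho_a$}\label{sect:rhoa}

Let $a$ be a curve. We recall the twist (or bending) deformation of $\rho$ along $a$ (\cite{Go,JM}), normalized so as to be defined over $\QQ$.

The lifts of $a$ form a locally finite family of disjoint geodesic lines in $\HH$. The components of the complement of their union will be called {\em regions}. The regions are the vertices of a tree, whose edges are the lifts of $a$.

Let $\ell$ be an oriented lift of $a$. Its stabilizer in $\pi$ is infinite cyclic; let $\gamma_\ell$ be the generator which translates in the direction of $\ell$. Let $M_\ell$ be the one of the two matrices $\pm\rho(\gamma_\ell)$ which has positive trace, and set
$$
e_\ell:=M_\ell-M_\ell^{-1}\in\mathfrak{sl}_2(\QQ).
$$
If $\bar\ell$ denotes $\ell$ with the opposite orientation, then
\begin{equation}\label{eq:e}
e_{\bar\ell}=-e_\ell,\qquad
e_{\gamma\ell}=\rho(\gamma)e_\ell\,\rho(\gamma)^{-1}\quad(\gamma\in\pi).
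\end{equation}

Let $P,Q$ be regions, and let $\ell_1,\dots,\ell_k$ be the lifts of $a$ which separate them, listed in order from $P$ to $Q$. We orient each $\ell_j$ so that $Q$ lies on its left, and we set
$$
E(P,Q):=\exp(se_{\ell_1})\cdots\exp(se_{\ell_k})\in\SL_2(\QQ[[s]]).
$$
By (\ref{eq:e}), crossing a line in the two directions gives mutually inverse factors. So $E(P,Q)$ may be computed along any edge path from $P$ to $Q$ in the tree, and
\begin{equation}\label{eq:cocycle}
E(P,Q)E(Q,R)=E(P,R),\qquad
E(\gamma P,\gamma Q)=\rho(\gamma)E(P,Q)\rho(\gamma)^{-1}.
\end{equation}
Choose a region $P_0$ and set $\rho_a(\gamma):=E(P_0,\gamma P_0)\rho(\gamma)$.

\begin{lemma}\label{lem:rhoa}
The map $\rho_a:\pi\to\SL_2(\QQ[[s]])$ is a group morphism, which reduces to $\rho$ modulo $s$. For any region $P$ and any $\gamma\in\pi$,
$$
\tr\rho_a(\gamma)=\tr\big(E(P,\gamma P)\rho(\gamma)\big).
$$
\end{lemma}

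{\em Proof.} By (\ref{eq:cocycle}),
$$
\rho_a(\gamma)\rho_a(\gamma')
=E(P_0,\gamma P_0)E(\gamma P_0,\gamma\gamma'P_0)\rho(\gamma\gamma')
=\rho_a(\gamma\gamma').
$$
Each $E(P,Q)$ is congruent to $1$ modulo $s$. Finally, (\ref{eq:cocycle}) gives
$E(P,\gamma P)\rho(\gamma)=E(P,P_0)\rho_a(\gamma)E(P,P_0)^{-1}$.
\hfill\qed\medskip

\subsection{The pairing $G$}

For each curve $b$, choose $\gamma_b\in\pi$ representing it. The matrix $\rho(\gamma_b)$ is hyperbolic, so its trace is a nonzero rational number. We define
\begin{equation}\label{eq:G}
G(a,b):=\text{the coefficient of }s^2\text{ in }
\frac{\tr\rho_a(\gamma_b)}{\tr\rho(\gamma_b)}\in\QQ[[s]].
\end{equation}

\begin{lemma}\label{lem:rank}
$G$ satisfies condition (b) of Definition \ref{def:pairing} with $r=r(S)$.
\end{lemma}

{\em Proof.} The matrix $\rho_a(\gamma_j)\rho(\gamma_j)^{-1}$ has determinant $1$ and is congruent to $1$ modulo $s$. Hence
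$$
\rho_a(\gamma_j)\equiv\exp\big(sU_j(a)+s^2V_j(a)\big)\rho(\gamma_j)\pmod{s^3},
$$
with $U_j(a),V_j(a)\in\mathfrak{sl}_2(\QQ)$. We view $U(a):=(U_j(a))_j$ and $V(a):=(V_j(a))_j$ as vectors in $\QQ^{3m}$.

Write $\gamma_b$ as a word in the $\gamma_j^{\pm1}$. Substitute $\exp(sU_j+s^2V_j)\rho(\gamma_j)$ for $\gamma_j$ in this word, where $U_j,V_j$ are indeterminate traceless matrices. Take the trace and divide it by $\tr\rho(\gamma_b)$. The coefficient of $s^2$ in the result is a polynomial $v_b(U,V)$ over $\QQ$, which does not depend on $a$. It is the sum of a quadratic form in $U$ and a linear form in $V$. Such polynomials form a vector space of dimension
$$
\frac{3m(3m+1)}2+3m=r(S).
$$
Let $\lambda_a$ be the linear form on this space given by evaluation at $(U(a),V(a))$. Then $G(a,b)=\lambda_a(v_b)$.
\hfill\qed\medskip

\begin{proposition}\label{prop:pos}
If $i(a,b)=0$, then $G(a,b)=0$. If $i(a,b)>0$, then $G(a,b)>0$.
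\end{proposition}

{\em Proof.} Let $L\subset\HH$ be the axis of $\gamma_b$.

Assume that $i(a,b)=0$. If $a\neq b$, then $L$ lies in a region $P$. If $a=b$, then $L$ is a lift of $a$, and we let $P$ be one of the two regions adjacent to it. Since $\gamma_b$ preserves $L$ and each of its sides, we have $\gamma_bP=P$ in both cases. By Lemma \ref{lem:rhoa}, $\tr\rho_a(\gamma_b)$ is independent of $s$, so $G(a,b)=0$.

Assume now that $i(a,b)>0$. Traces are invariant under conjugation by $\SL_2(\RR)$, so we may suppose that $L$ is the positive imaginary axis and that $\rho(\gamma_b)=\pm\operatorname{diag}(\mu,\mu^{-1})$ with $\mu>1$. Choose a point $o\in L$ which lies in a region $P$. The lifts $\ell_1,\dots,\ell_k$ of $a$ separating $P$ from $\gamma_bP$ are those which cross the segment $[o,\gamma_bo]$. We have $k\geq1$, as some lift of $a$ crosses $L$ and the family of lifts is invariant under $\gamma_b$.

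Each $\ell_j$ is a half-circle with endpoints $u_j<0<w_j$. The point $\gamma_bo$ lies above it, so the convention of Section \ref{sect:rhoa} orients $\ell_j$ from $u_j$ to $w_j$. Thus $e_{\ell_j}$ has the eigenvectors $(w_j,1)$ and $(u_j,1)$, with eigenvalues $\kappa$ and $-\kappa$ for some $\kappa>0$. Explicitly,
$$
e_{\ell_j}=\frac{\kappa}{w_j-u_j}
\begin{pmatrix}w_j+u_j&-2u_jw_j\\2&-w_j-u_j\end{pmatrix}
=:\begin{pmatrix}x_j&y_j\\z_j&-x_j\end{pmatrix},
$$
and $y_j,z_j>0$. The coefficient of $s^2$ in $E(P,\gamma_bP)$ is the matrix
$$
T=\frac12\sum_je_{\ell_j}^2+\sum_{i<j}e_{\ell_i}e_{\ell_j}.
$$
Its diagonal entries are
\begin{align*}
T_{11}&=\frac12\Big(\sum_jx_j\Big)^2+\frac12\sum_jy_jz_j+\sum_{i<j}y_iz_j,\\
T_{22}&=\frac12\Big(\sum_jx_j\Big)^2+\frac12\sum_jy_jz_j+\sum_{i<j}z_iy_j.
\end{align*}
Both are positive. By Lemma \ref{lem:rhoa},
$G(a,b)=(\mu T_{11}+\mu^{-1}T_{22})/(\mu+\mu^{-1})>0$.
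\hfill\qed\medskip

For multicurves $I,J$, we set
$$
G(I,J):=\sum_{a\in I,\,b\in J}G(a,b)
=\Big(\sum_{a\in I}\lambda_a\Big)\Big(\sum_{b\in J}v_b\Big).
$$
All the terms $G(a,b)$ are nonnegative. So $G(I,J)=0$ iff $I\cup J$ is a multicurve, that is, iff $I=J$ or $I\sim J$. Lemma \ref{lem:rank} and Proposition \ref{prop:pos} now give:

\begin{theorem}\label{thm:pairing}
Each of the graphs $\cC(S)$ and $\cK(S)$ carries an adjacency pairing of rank $\leq r(S)$.
\end{theorem}

\section{Integral representations of right-angled groups}\label{sect:refl}

\subsection{Reminders on right-angled groups}

Let $X$ be a graph, possibly infinite. The group $A(X)$ is generated by the vertices of $X$, with the relations $ab=ba$ for $a\sim b$. The right-angled Coxeter group $W(X)$ is its quotient by the relations $a^2=1$. If $X'$ is an induced subgraph of $X$, then $A(X')$ is a retract, and hence a subgroup, of $A(X)$.

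Let $X^\pm$ be the graph with vertices $(a,\varepsilon)$, where $a\in X$ and $\varepsilon=\pm1$, in which $(a,\varepsilon)\sim(b,\delta)$ iff $a\sim b$. The vertices $(a,1)$ and $(a,-1)$ are not adjacent, so $W(X^\pm)$ is the graph product over $X$ of infinite dihedral groups. By the normal form theorem for graph products (\cite{Gr}, see also \cite{HW}), injections of the vertex groups induce an injection of graph products. Therefore the morphism
\begin{equation}\label{eq:AW}
A(X)\to W(X^\pm),\qquad a\mapsto(a,1)(a,-1),
\end{equation}
is injective.

\subsection{Reflection representations}

The next lemma is the right-angled case of a theorem of Tits and Vinberg (\cite{Vi}). We recall the proof, since we apply it to infinitely many reflections whose roots are linearly dependent.

\begin{lemma}\label{lem:tits}
Let $Y$ be a graph and $V$ be a real vector space. Let $\alpha_y\in V$, $\beta_y\in V^*$ ($y\in Y$) and $p\in V$ be such that:

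(a) $\beta_y(\alpha_y)=2$ and $\beta_y(p)>0$ for all $y$;

(b) $\beta_y(\alpha_z)=0$ if $y\sim z$;

(c) $\beta_y(\alpha_z)\leq-2$ if $y$ and $z$ are distinct and not adjacent.

Then the formula $y\cdot v:=v-\beta_y(v)\alpha_y$ defines a faithful representation of $W(Y)$ in $V$.
\end{lemma}

{\em Proof.} By (a) and (b), these operators are involutions, and those attached to adjacent vertices commute. So they define a representation. Let $|w|$ be the word length in $W(Y)$; recall that $|yw|=|w|\pm1$ for $y\in Y$. We show by induction on $|w|$ that
\begin{equation}\label{eq:tits}
|yw|>|w|\quad\Longrightarrow\quad\beta_y(wp)>0.
\end{equation}

For $w=1$ this is part of (a). Let $w\neq1$ and $|yw|>|w|$. Choose $z\in Y$ with $|zw|<|w|$; then $z\neq y$. Starting from $zw$, we multiply on the left by $y$ or $z$ as long as this lowers the length. We obtain
$$
w=y_1\cdots y_kw',\qquad |w|=k+|w'|,\qquad k\geq1,
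$$
where the letters $y_1=z,y_2=y,\dots$ alternate, and both $yw'$ and $zw'$ are longer than $w'$. By the induction hypothesis, $\beta_y(w'p)>0$ and $\beta_z(w'p)>0$.

If $y\sim z$, then $k=1$, for otherwise $w$ would have a reduced expression starting with $y$. Then $\beta_y(wp)=\beta_y(w'p)>0$ by (b).

If $y$ and $z$ are not adjacent, set $y_0:=y$, $p_{k+1}:=w'p$ and $p_j:=y_jp_{j+1}$ for $j=k,\dots,1$. We claim that
\begin{equation}\label{eq:dihedral}
\beta_{y_{j-1}}(p_j)>0,\qquad(\beta_y+\beta_z)(p_j)>0
\end{equation}
for $j=k+1,\dots,1$. This holds for $j=k+1$. Assume that it holds for $j+1$, and set $s_0:=\beta_{y_{j-1}}(p_{j+1})$ and $s_1:=\beta_{y_j}(p_{j+1})$. Then $s_1>0$ and $s_0+s_1>0$. By (a) and (c),
$$
\beta_{y_j}(p_j)=-s_1,\qquad\beta_{y_{j-1}}(p_j)\geq s_0+2s_1>s_1,
$$
which gives (\ref{eq:dihedral}) for $j$. The case $j=1$ proves (\ref{eq:tits}).

Now any $w\neq1$ can be written as $yw_1$ with $|yw_1|>|w_1|$. Then $\beta_y(wp)=-\beta_y(w_1p)<0$, so $wp\neq p$.
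\hfill\qed\medskip

\subsection{Construction of morphisms $A(X)\to\SL_N(\ZZ)$ from a pair $(G,c)$}

A {\em $\chi$-coloring} of $X$ is a map $c:X\to\{1,\dots,\chi\}$ such that $c(a)\neq c(b)$ whenever $a\sim b$.

Let $c$ be a $\chi$-coloring of $X$, and let $G(a,b)=\lambda_a(v_b)$ be an adjacency pairing of rank $\leq r$. Multiplying each $v_a$ and each $\lambda_a$ by a positive integer, which may depend on $a$, preserves the conditions of Definition \ref{def:pairing}. We may therefore assume that $v_a\in\ZZ^r$ and $\lambda_a(\ZZ^r)\subset\ZZ$. In particular, the nonzero values of $G$ are now $\geq1$.

Set $N:=\chi+r+1$ and $\Lambda:=\ZZ^\chi\oplus\ZZ^r\oplus\ZZ$. Let $f_1,\dots,f_\chi$ be the standard basis of $\ZZ^\chi$. For $(a,\varepsilon)\in X^\pm$, we define $\alpha_{a,\varepsilon}\in\Lambda$ and $\beta_{a,\varepsilon}:\Lambda\to\ZZ$ by
$$
\alpha_{a,\varepsilon}:=(\varepsilon f_{c(a)},v_a,0),\qquad
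\beta_{a,\varepsilon}(x,v,t):=2\varepsilon x_{c(a)}-4\lambda_a(v)+t.
$$
We then set
$$
R_{a,\varepsilon}:=1-\alpha_{a,\varepsilon}\otimes\beta_{a,\varepsilon}
\in\operatorname{End}(\Lambda),\qquad
g_a:=R_{a,1}R_{a,-1}.
$$

\begin{theorem}\label{thm:construction}
The assignment $(a,\varepsilon)\mapsto R_{a,\varepsilon}$ defines an injective morphism $W(X^\pm)\to\GL_N(\ZZ)$. The assignment $a\mapsto g_a$ defines an injective morphism $A(X)\to\SL_N(\ZZ)$, and $(g_a-1)^3=0$ for all $a\in X$.
\end{theorem}

{\em Proof.} We apply Lemma \ref{lem:tits} to $Y=X^\pm$, $V=\Lambda\otimes\RR$ and $p=(0,0,1)$. We have $\beta_{a,\varepsilon}(p)=1$ and
$$
\beta_{a,\varepsilon}(\alpha_{b,\delta})=
\begin{cases}
2\varepsilon\delta-4G(a,b)&\text{if }c(a)=c(b),\\
-4G(a,b)&\text{if }c(a)\neq c(b).
\end{cases}
$$
If $a=b$, then $G(a,b)=0$, so this number is $2$ for $\delta=\varepsilon$ and $-2$ for $\delta=-\varepsilon$. If $a\sim b$, then $G(a,b)=0$ and $c(a)\neq c(b)$, so it is $0$. In the remaining cases $G(a,b)\geq1$, so it is $\leq-2$. The hypotheses of the lemma are thus satisfied. The $R_{a,\varepsilon}$ are integral involutions, so we obtain the first statement.

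Composing with (\ref{eq:AW}), we see that $a\mapsto g_a$ defines an injective morphism on $A(X)$. Each $g_a$ is a product of two reflections, so $\det g_a=1$.

Finally, let $V_a$ be the span of $\alpha_{a,1}$ and $\alpha_{a,-1}$, and let $V'_a\subset V_a$ be the span of their sum. Both $R_{a,1}$ and $R_{a,-1}$ act by $1$ on $V/V_a$, by $-1$ on $V_a/V'_a$, and by $1$ on $V'_a$. So $g_a$ acts trivially on these three spaces, whence $(g_a-1)^3=0$.
\hfill\qed\medskip

\subsection{A criterion for linearity over $\ZZ$}

For graphs with a finite coloring, we obtain an integral counterpart of the criterion for linearity over $\RR$ in \cite{Ko2}, Theorem 1.3.

\begin{corollary}
Let $X$ be a graph which admits a $\chi$-coloring for some $\chi$. The following are equivalent:

(i) $A(X)$ embeds in $\SL_N(\ZZ)$ for some $N$;

(ii) $A(X)$ has a faithful finite dimensional representation over a number field;

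(iii) $X$ carries an adjacency pairing of finite rank.
\end{corollary}

{\em Proof.} Clearly (i) implies (ii), and (iii) implies (i) by Theorem \ref{thm:construction}. Assume (ii). By restriction of scalars, there is an injective morphism $\varphi:A(X)\to\GL_d(\QQ)$. Let $G(a,b)$ be the sum of the squares of the entries of $\varphi(a)\varphi(b)-\varphi(b)\varphi(a)$. It vanishes iff $a$ and $b$ commute in $A(X)$, that is, iff $a=b$ or $a\sim b$. For fixed $b$, it is a quadratic form in the entries of $\varphi(a)$, so its rank is at most $d^2(d^2+1)/2$.
\hfill\qed\medskip

\section{Right-angled Artin subgroups of mapping class groups}\label{sect:main}

\subsection{Colorings of $\cC(S)$ and $\cK(S)$}

By \cite{BBF}, Section 5, the graph $\cC(S)$ admits a coloring with finitely many colors. Let $\chi_S$ be the least number of colors needed.

\begin{lemma}\label{lem:color}
(a) $\cK(S)$ admits a coloring with $\chi_S^{\,\xi}$ colors.

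(b) If $g=0$, then $\chi_S\leq(n-1)^2$.
\end{lemma}

{\em Proof.} (a) Let $c$ be a $\chi_S$-coloring of $\cC(S)$, and color a multicurve $I$ by the set $c(I)$. This is a nonempty subset of $\{1,\dots,\chi_S\}$ with at most $\xi$ elements, and there are at most $\chi_S^{\,\xi}$ such subsets. If $I\sim J$, then $c$ is injective on $I\cup J$ and $I\neq J$, so $c(I)\neq c(J)$.

(b) Number the punctures from $1$ to $n$. For a curve $a$, let $D(a)\subset\{1,\dots,n-1\}$ be the set of punctures which $a$ separates from the puncture $n$. If $a\sim b$, then $D(a)$ and $D(b)$ are disjoint or nested. They are not equal, since otherwise $a$ and $b$ would bound an annulus without punctures. So $a\mapsto(\#D(a),\min D(a))$ is a coloring.
\hfill\qed\medskip

Sharper estimates of $\chi_S$ can be found in \cite{GGV}.

\subsection{Linearity of $A(\cC(S))$ and $A(\cK(S))$ over $\ZZ$}

Set
$$
N:=\chi_S+r(S)+1,\qquad N':=\chi_S^{\,\xi}+r(S)+1.
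$$

\begin{theorem}\label{thm:main}
There are injective morphisms
$$
A(\cC(S))\to\SL_N(\ZZ),\qquad A(\cK(S))\to\SL_{N'}(\ZZ),
$$
which take all the vertices to unipotent matrices. Moreover, $W(\cC(S))$ and $W(\cK(S))$ embed as reflection groups in $\GL_N(\ZZ)$ and $\GL_{N'}(\ZZ)$, respectively.
\end{theorem}

{\em Proof.} We apply Theorem \ref{thm:construction} to the pairings of Theorem \ref{thm:pairing}, using a $\chi_S$-coloring for $\cC(S)$ and Lemma \ref{lem:color}(a) for $\cK(S)$. For the last statement, note that the vertices $(a,1)$ span an induced copy of $X$ in $X^\pm$, so $W(X)$ is a retract of $W(X^\pm)$.
\hfill\qed\medskip

\begin{corollary}\label{cor:sub}
Let $\Gamma$ be a finite graph such that $A(\Gamma)$ embeds in $\Mod(S)$. Then $A(\Gamma)$ embeds in $\SL_{N'}(\ZZ)$.
\end{corollary}

{\em Proof.} Kim and Koberda (\cite{KK}) proved that if $A(\Gamma)$ embeds in $\Mod(S)$, then $\Gamma$ is isomorphic to an induced subgraph of the clique graph of $\cC(S)$. This clique graph is $\cK(S)$. So $A(\Gamma)$ is a subgroup of $A(\cK(S))$, and Theorem \ref{thm:main} applies.
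\hfill\qed\medskip

\begin{example}
If $S$ is a sphere with $n\geq4$ punctures, then $m=n-1$, and Lemma \ref{lem:color}(b) gives $N<6n^2$. The braid group on $n-2$ strands embeds in $\Mod(S)$, by gluing a twice punctured disc to the boundary of the disc with $n-2$ punctures (\cite{FM}, Theorem 3.18). So the finitely generated right-angled Artin subgroups of a given braid group are linear over $\ZZ$ in a bounded dimension.
\end{example}

\subsection{Representations by transvections}

A {\em transvection} is an operator $1+u\otimes f$, where $u$ is a nonzero vector and $f$ is a nonzero linear form with $f(u)=0$. The next statement shows that the representations of \cite{Ko2} cannot be chosen rational when $\xi\geq2$.

\begin{proposition}\label{prop:transv}
Assume that $\xi\geq2$. If a morphism $\varphi:A(\cC(S))\to\GL_d(\QQ)$ takes every vertex to a transvection, then it is not injective.
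\end{proposition}

{\em Proof.} Choose adjacent curves $a,b$ and a curve $e$ which intersects both. They generate a subgroup $\ZZ^2*\ZZ$ of $A(\cC(S))$. For $x\in\{a,b,e\}$, write $\varphi(x)=1+T_x$, where $T_x=u_x\otimes f_x$ with $u_x$ and $f_x$ rational.

As observed in \cite{Ko2}, the relation $T_aT_b=T_bT_a$ forces both sides to vanish. Indeed, it reads $f_a(u_b)\,u_a\otimes f_b=f_b(u_a)\,u_b\otimes f_a$. If this operator were nonzero, then $u_a$ and $u_b$ would be proportional, and so $f_a(u_b)=0$, a contradiction.

Choose integers $(k,l)\neq(0,0)$ such that
$$
k\,f_e(T_au_e)+l\,f_e(T_bu_e)=0;
$$
this is possible because both coefficients are rational. Set $h:=a^kb^l$. Then $\varphi(h)^{\pm1}=1\pm(kT_a+lT_b)$, so $f_e(\varphi(h)^{\pm1}u_e)=0$. It follows that both products of $T_e$ with $\varphi(h)T_e\varphi(h)^{-1}$ vanish. Thus the commutator of $e$ and $heh^{-1}$ lies in the kernel of $\varphi$. Since $h\neq1$, this commutator is nontrivial in $\ZZ^2*\ZZ$.
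\hfill\qed\medskip

\begin{remark}
The pairing (\ref{eq:G}) depends on the choice of $\rho$, and the construction is not equivariant under $\Mod(S)$. So Theorem \ref{thm:main} does not produce a representation of $\Mod(S)$. We also do not know the least dimension of a faithful integral representation of $A(\cC(S))$, or whether it is bounded by a polynomial in $\xi$ when the genus varies.
\end{remark}

\end{document}
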